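\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vb}{\overline{V}}

\begin{document}
\title[Multivariate unimodality]{Multivariate Unimodality:\\
Stable Distributions Related to\\ the Logarithmic Brunn--Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfdecomposable distributions on the line are unimodal, and so are symmetric
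ones on $\R^d$. The nonsymmetric multivariate case is open, even for stable
distributions. It is shown that this problem contains the logarithmic
Brunn--Minkowski inequality. If strictly stable distributions of small index on
$\R^d$ are star unimodal, or merely $(d+o(d))$-unimodal, then that inequality
follows for centered convex bodies in every dimension. So does a stronger
inequality for the volume of a Minkowski sum. The proof attaches to each polytope
a sequence of gamma convolutions, which are limits of stable distributions and
whose logarithmic densities converge to the logarithmic Minkowski functional of
the polytope. The unimodality problem itself is not settled here.
\end{abstract}

\section{Introduction}

We write $I(\R^d)$ for the infinitely divisible distributions on $\R^d$. The
L\'evy measure of $\mu\in I(\R^d)$ has a polar decomposition
\[
\nu(B)=\int_{\mathbb S}\lambda(\dd\xi)\int_0^\infty 1_B(r\xi)\,\nu_\xi(\dd r),
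\qquad B\in\mathcal B(\R^d),
\]
and many subclasses of $I(\R^d)$ are defined through the radial component
$\nu_\xi$. The selfdecomposable class $L(\R^d)$ corresponds to
$\nu_\xi(\dd r)=r^{-1}k_\xi(r)\dd r$ with $k_\xi$ decreasing \cite{Sa80}. For the
Thorin class $T(\R^d)$, the function $k_\xi$ is completely monotone
\cite{BNMS06}. Stable distributions belong to both. Maejima, P\'erez-Abreu and
Sato \cite{MPS} extended the chain $T(\R^d)\subset L(\R^d)\subset U(\R^d)$, where
$U(\R^d)$ is the Jurek class, by the class of type $A$ distributions. All these
classes are well understood in terms of L\'evy measures and stochastic integrals.
Much less is known about what a radial condition on $\nu$ says about the shape of
$\mu$. The basic question of this kind is unimodality.

Following Olshen and Savage \cite{OS70}, a distribution $\mu$ on $\R^d$ is called
\emph{$\beta$-unimodal} if, for some vertex $x_0\in\R^d$,
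\begin{equation}\label{uni}
\mu(B)\le s^{-\beta}\mu\bigl(x_0+s(B-x_0)\bigr),\qquad 0<s\le1,\quad
B\in\mathcal B(\R^d).
\end{equation}
The case $\beta=d$ is \emph{star unimodality}. For a continuous density it means
that the density decreases along every ray from $x_0$. Yamazato \cite{Ya78} proved
that every distribution in $L(\R)$ is unimodal. Wolfe \cite{Wo78} proved that
every symmetric distribution in $L(\R^d)$ is unimodal in the sense of Kanter
\cite{Ka77}, hence star unimodal. That proof rests on the Brunn--Minkowski
inequality. As far as we know, the nonsymmetric case has remained open for
$d\ge2$, even for stable distributions.

In this paper we identify a geometric inequality which any affirmative solution
must contain. We use the following condition. It holds with $\beta_d=d$ if
Yamazato's theorem extends to $L(\R^d)$, to $T(\R^d)$, or just to stable
distributions.

\medskip\noindent
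\textbf{Condition (SU).} \emph{There are numbers $\beta_d$ with $\beta_d/d\to1$
such that, for each $d$, there are arbitrarily small $\alpha>0$ for which every
genuinely $d$-dimensional strictly $\alpha$-stable distribution on $\R^d$ with
finitely supported spectral measure is $\beta_d$-unimodal.}
\medskip

For a convex body $K\subset\R^k$, let $|K|$, $h_K$ and $S_K$ be its volume,
support function and surface area measure. The body is \emph{centered} if its
centroid is $0$. Its normalized cone-volume measure is
$\dd\Vb_K=(k|K|)^{-1}h_K\,\dd S_K$. The logarithmic Brunn--Minkowski inequality
states that, for centered $K,Q$ and $0<t<1$,
\begin{equation}\label{logBM}
\bigl|\{y\colon\la u,y\ra\le h_K(u)^{1-t}h_Q(u)^t\text{ for all }|u|=1\}\bigr|
\ge|K|^{1-t}|Q|^t .
\end{equation}
For symmetric bodies it was conjectured by B\"or\"oczky, Lutwak, Yang and Zhang
\cite{BLYZ12}, and it became a central problem of convex geometry. Proofs appeared
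only in 2026, in the preprints \cite{OA26} for symmetric bodies and \cite{LSX26}
for centered bodies. Without using these proofs, we show that (SU) implies
\eqref{logBM}, and also
\begin{equation}\label{Steiner}
|K+Q|\ge|Q|\exp\Bigl(k\int\log\Bigl(1+\frac{h_K}{h_Q}\Bigr)\dd\Vb_K\Bigr)
\end{equation}
for all centered $K,Q\subset\R^k$ and all $k$. Inequality \eqref{Steiner} has the
logarithmic Minkowski inequality as one limiting case. Another limiting case
extends Gage's inequality \cite{Ga83} to every dimension.

Thus the classical Brunn--Minkowski inequality settles the symmetric unimodality
problem, while the nonsymmetric problem is at least as strong as the logarithmic
one. We stress that we neither prove nor disprove (SU). In particular, this paper
gives no new proof of \eqref{logBM}, and it proves \eqref{Steiner} unconditionally
only in the examples.

The paper is arranged as follows.

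Section 2 treats homogeneous gamma convolutions. They are limits of stable
distributions as the index tends to $0$, a fact familiar from \cite{TVY01}. It is
shown that the vertices of unimodality escape to infinity in this limit and leave
behind a direction in which the gamma convolution increases.

Section 3 constructs homogeneous gamma convolutions from a polytope and finds the
exponential asymptotics of their smoothed densities (Theorem \ref{limit}, which
does not assume (SU)). The limit involves a functional introduced in
\cite{LSX26}. The main result, Theorem \ref{main}, follows by identifying the
direction of increase. A different reduction of \eqref{logBM} to a problem on
product measures in higher dimensions, concerning sections of cubes, is due to
Saroglou \cite{Sar15}. Section 4 verifies \eqref{Steiner} directly in several
examples.

\section{Homogeneous gamma convolutions on $\R^d$}

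\subsection{Definitions and first properties}

Let $v_1,\dots,v_p$ be vectors which span $\R^d$ and lie in an open half-space
$\{x\colon\la\eta,x\ra>0\}$. They generate a closed convex cone $C$, on which
$\la\eta,x\ra>0$ for $x\ne0$. Let $a_1,\dots,a_p>0$ and $|a|=\sum_i a_i$.

\begin{defn}\label{hgc}
The \emph{homogeneous gamma convolution} $\gamma$ with directions $v_i$ and shapes
$a_i$ is the image of the measure
$\prod_i\Gamma(a_i)^{-1}t_i^{a_i-1}\dd t_i$ on $[0,\infty)^p$ under the map
$t\mapsto\sum_i t_iv_i$.
\end{defn}

This map is proper, so $\gamma$ is locally finite. Its support is $C$, and
\begin{equation}\label{hom}
\gamma(sB)=s^{|a|}\gamma(B),\qquad s>0 .
\end{equation}
The measure $\ee^{-\la\eta,x\ra}\gamma(\dd x)$ is a multiple of a distribution in
$T(\R^d)$.

\begin{defn}
For a measure $\gamma$ on $\R^d$, let $D(\gamma)$ be the set of $e\in\R^d$ such
that
\[
\gamma(B+se)\ge\gamma(B),\qquad s\ge0,\quad B\in\mathcal B(\R^d).
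\]
A nonzero element of $D(\gamma)$ is called a \emph{direction of increase}.
\end{defn}

\begin{lem}\label{cone}
Let $\gamma$ be a homogeneous gamma convolution. Then $D(\gamma)$ is a convex cone
contained in $C$. It is preserved by every invertible linear map preserving
$\gamma$. Moreover, $D(\gamma)\subset D(\gamma*\rho)$ for every probability
measure $\rho$.
\end{lem}

\begin{proof}
If $e\in D(\gamma)$, then $\gamma(G+e)\ge\gamma(G)>0$ for every neighborhood $G$
of $0$. Hence $e$ lies in the support $C$. The other assertions are immediate from
the definition.
\end{proof}

\subsection{Stable distributions of small index}

For $0<\alpha<1$, let $Z_1,\dots,Z_p$ be independent positive stable random
variables with $\mathrm E[\ee^{-\theta Z_i}]=\exp(-a_i\theta^\alpha/\alpha)$, and
let $\mu_\alpha$ be the law of $\sum_iZ_iv_i$. It is genuinely $d$-dimensional and
strictly $\alpha$-stable, and its spectral measure has finite support.

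\begin{thm}\label{small}
Let $\beta<|a|$. If $\mu_\alpha$ is $\beta$-unimodal along a sequence
$\alpha\to0$, then $\gamma$ has a direction of increase.
\end{thm}

\begin{proof}
As $\alpha\to0$,
\[
\ee^{a_i/\alpha}\,\mathrm E[\ee^{-\theta Z_i}]
=\exp\bigl(-a_i(\theta^\alpha-1)/\alpha\bigr)\longrightarrow\theta^{-a_i},
\qquad\theta>0 .
\]
Pointwise convergence of the Laplace transforms of measures on $[0,\infty)$
implies vague convergence \cite[XIII.1, Theorem 2a]{Fe71}. Hence
$\ee^{a_i/\alpha}$ times the law of $Z_i$ tends vaguely to
$\Gamma(a_i)^{-1}t^{a_i-1}\dd t$. Taking products and using properness, we see
that $\gamma_\alpha:=\ee^{|a|/\alpha}\mu_\alpha\to\gamma$ vaguely on $\R^d$.

Let $x_\alpha$ be a vertex of $\mu_\alpha$. By \eqref{uni}, for continuous
$\varphi\ge0$ with compact support and $0<s\le1$,
\begin{equation}\label{test}
\int\varphi\,\dd\gamma_\alpha\le s^{-\beta}
\int\varphi\Bigl(\frac{x-(1-s)x_\alpha}{s}\Bigr)\gamma_\alpha(\dd x).
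\end{equation}
Suppose that a subsequence of $x_\alpha$ converges to some $x_0$. Passing to the
limit in \eqref{test}, we find that $\gamma$ satisfies \eqref{uni}. With $s=1/R$
this gives
\[
\gamma(\{|x-x_0|\le R\})\le R^\beta\gamma(\{|x-x_0|\le1\}),\qquad R\ge1 .
\]
By \eqref{hom}, the left-hand side is at least a positive multiple of $R^{|a|}$
for large $R$. This contradicts $\beta<|a|$.

Therefore $|x_\alpha|\to\infty$, and we may assume $x_\alpha/|x_\alpha|\to e$. Fix
$r>0$ and put $s=1-r/|x_\alpha|$ in \eqref{test}. Then $s\to1$. The integrands on
the right converge uniformly to $\varphi(x-re)$, and their supports stay in a
fixed compact set. Thus
$\int\varphi\,\dd\gamma\le\int\varphi(x-re)\gamma(\dd x)$, which says that
$e\in D(\gamma)$.
\end{proof}

\begin{cor}\label{direction}
Assume {\rm(SU)}. Then every homogeneous gamma convolution on $\R^d$ with $|a|>d$
has a direction of increase.
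\end{cor}

\begin{proof}
Choose an integer $q$ with $\beta_{qd}<q|a|$. The product $\gamma^{\otimes q}$ is
a homogeneous gamma convolution on $\R^{qd}$ whose shapes sum to $q|a|$. By
Theorem \ref{small}, it has a direction of increase $(e_1,\dots,e_q)$, and each
$e_l$ lies in $C$. Average over permutations of the factors. By Lemma \ref{cone},
$(e,\dots,e)\in D(\gamma^{\otimes q})$, where $e=q^{-1}\sum_le_l$. We have
$e\ne0$ because $\la\eta,e\ra>0$. Testing on $B^q$ gives
$\gamma(B+se)^q\ge\gamma(B)^q$.
\end{proof}

\section{Gamma convolutions associated with polytopes}

\subsection{A functional of polytopes}

Let $u_1,\dots,u_N$ be distinct unit vectors in $\R^k$, not contained in a closed
hemisphere. For $h\in(0,\infty)^N$, put
\begin{gather*}
P(h)=\{y\in\R^k\colon\la u_j,y\ra\le h_j,\ 1\le j\le N\},\\
\Lambda(h)=\min_{\xi\in\R^k}\log\int_{P(h)}\ee^{-\la\xi,y\ra}\dd y .
\end{gather*}
This is the restriction to polytopes of the functional used in \cite{LSX26}.

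\begin{lem}\label{Lambda}
{\rm(a)} The minimum is attained at a unique $\xi=\xi(h)$, and
$\int_{P(h)}y\,\ee^{-\la\xi,y\ra}\dd y=0$. If $P(h)$ is centered, then
$\xi(h)=0$.

{\rm(b)} $\Lambda$ is continuous and nondecreasing in each $h_j$, and
$\Lambda(sh)=\Lambda(h)+k\log s$ for $s>0$.

{\rm(c)} $\Lambda(h)\le\log|P(h)|$. If $Q\subset P(h)$ is a centered convex body,
then $\Lambda(h)\ge\log|Q|$.
\end{lem}

\begin{proof}
The integral is strictly convex in $\xi$. It tends to infinity with $|\xi|$, since
$0$ is an interior point of $P(h)$. This gives (a). Monotonicity is clear, and the
scaling formula is a change of variables. Together they imply continuity. For (c),
take $\xi=0$ for the first assertion, and use Jensen's inequality
$\int_Q\ee^{-\la\xi,y\ra}\dd y\ge|Q|$ for the second.
\end{proof}

For $\ve\in(0,\infty)^N$, the \emph{logarithmic Minkowski functional} is
\[
\Psi_\ve(h)=\Lambda(h)-\sum_{j=1}^N\ve_j\log h_j .
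\]

\subsection{The construction}\label{constr}

Fix $\ve\in(0,\infty)^N$ with $\sum_j\ve_j<k$. For a large integer $n$, put
$m=\lfloor n^{1/3}\rfloor$ and $M=\binom nm$. Let $J$ be the set of pairs $(j,I)$,
where $1\le j\le N$ and $I$ is an $m$-element subset of $\{1,\dots,n\}$. Let
\[
H=\Bigl\{z=(z_1,\dots,z_n)\in(\R^k)^n\colon\sum_{i=1}^nz_i=0\Bigr\}.
\]
We give $H$ the measure $\dd z=\dd z_1\cdots\dd z_{n-1}$. Omitting any other
coordinate in place of $z_n$ gives the same measure. Define a linear map
$\mathcal S\colon H\to\R^J$ by
\[
(\mathcal Sz)_{j,I}=\frac1m\sum_{i\in I}\la u_j,z_i\ra .
\]
It is one-to-one. Indeed, if $\mathcal Sz=0$, then $\la u_j,z_i\ra$ does not
depend on $i$, and so it is $0$. Also,
\begin{equation}\label{meanzero}
\sum_I(\mathcal Sz)_{j,I}=0\qquad\text{for each }j .
\end{equation}

Let $E$ be the orthogonal complement of $\mathcal S(H)$ in $\R^J$, and let $\pi$
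be the orthogonal projection onto $E$. The dimension of $E$ is
$d=NM-k(n-1)$. For $h\in\R^N$, define $\bar h\in\R^J$ by $\bar h_{j,I}=h_j$. By
\eqref{meanzero}, $\bar h\in E$.

Let $v_{j,I}$ be the image under $\pi$ of the coordinate vector indexed by
$(j,I)$. These vectors span $E$. Each has inner product $1$ with
$(1,\dots,1)\in E$, so they lie in an open half-space. Put
\[
b_j=n\ve_j/M,\qquad a_{j,I}=1-b_j .
\]
For large $n$ we have $b_j\le1/2$ and
\begin{equation}\label{excess}
|a|-d=n\Bigl(k-\sum_j\ve_j\Bigr)-k>0 .
\end{equation}
Let $\gamma_n$ be the homogeneous gamma convolution on $E$ with these directions
and shapes.

We smooth $\gamma_n$ slightly. Put $\tau=1/n$, and let $\rho_n$ be the image under
$\pi$ of the uniform distribution on $[0,\tau]^J$. The functions
\[
w_j(t)=\frac1\tau\int_0^\tau1_{\{s<t\}}(t-s)^{-b_j}\dd s
\]
are continuous on $\R$ and vanish for $t\le0$. They satisfy
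\begin{gather}
w_j(t)\ge t^{-b_j}\quad(t\ge\tau),\qquad
w_j(t)\le(t-\tau)^{-b_j}\quad(t>\tau),\label{w1}\\
w_j(t)\le\tau^{-b_j}/(1-b_j)\le(4n)^{b_j}\quad(t\in\R),\label{w2}
\end{gather}
where we used $1-b\ge4^{-b}$ for $0\le b\le1/2$. Up to a constant factor,
$\gamma_n*\rho_n$ is the image under $\pi$ of
$\prod_{j,I}w_j(t_{j,I})\dd t_{j,I}$. Hence its density on $E$ is a constant
multiple of
\begin{equation}\label{Fn}
F_n(x)=\int_H\prod_{(j,I)\in J}w_j\bigl(x_{j,I}-(\mathcal Sz)_{j,I}\bigr)\dd z .
\end{equation}
The integrand vanishes unless $x-\mathcal Sz$ has positive coordinates, and the
sum of these coordinates is $\sum_{j,I}x_{j,I}$. So $z$ ranges over a bounded set
when $x$ does, and $F_n$ is continuous.

\subsection{Asymptotics of the densities}

For $x=\bar h$, the integrand in \eqref{Fn} is supported on the polytope
\[
R_n(h)=\{z\in H\colon(\mathcal Sz)_{j,I}\le h_j\text{ for all }(j,I)\in J\}.
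\]
The next three lemmas show that this polytope behaves like $H\cap P(h)^n$, and
that the integrand is constant on it to exponential order.

\begin{lem}\label{points}
Let $z\in R_n(h)$ and $n\ge2m$. Then all $z_i$ lie in $2mP(h)$, and fewer than
$Nm$ of them lie outside $P(h)$.
\end{lem}

\begin{proof}
Fix $j$ and write $y_i=\la u_j,z_i\ra$. Average the inequality
$\sum_{l\in I}y_l\le mh_j$ over all $I$ containing $i$. Since
$\sum_{l\ne i}y_l=-y_i$, we get
\[
\frac{n-m}{n-1}\,y_i\le mh_j ,
\]
and so $y_i\le2mh_j$. Moreover, fewer than $m$ of the $y_i$ exceed $h_j$, for
otherwise the average of $m$ of them would.
\end{proof}

\begin{lem}\label{volume}
As $n\to\infty$, $n^{-1}\log|R_n(h)|\to\Lambda(h)$, locally uniformly on
$(0,\infty)^N$.
\end{lem}

\begin{proof}
Fix $h$, and write $P=P(h)$, $\xi=\xi(h)$, $\Lambda=\Lambda(h)$. By Lemma
\ref{Lambda} (a), $g(y)=\ee^{-\la\xi,y\ra-\Lambda}1_P(y)$ is a probability density
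with mean $0$. On $H$ we have $\prod_i\ee^{-\la\xi,z_i\ra}=1$. Therefore
\[
|R_n(h)|\ge|H\cap P^n|=\ee^{n\Lambda}g^{*n}(0).
\]
For a bounded density with mean $0$ and finite covariance, the local limit theorem
\cite[Theorem 19.1]{BR76} gives $g^{*n}(0)\sim cn^{-k/2}$ with $c>0$. This proves
the lower bound.

By Lemma \ref{points}, $R_n(h)$ is covered by the sets
\[
\{z\in H\colon z_i\in2mP\text{ for }i\in A,\ z_i\in P\text{ for }i\notin A\},
\qquad\#A<Nm .
\]
There are at most $(n+1)^{Nm}$ of them. To estimate the volume of one, insert the
factor $\prod_i\ee^{-\la\xi,z_i\ra}=1$ and integrate over all coordinates except
one index outside $A$. If $P$ lies in the ball of radius $r$ about $0$, the result
is at most
\[
\ee^{r|\xi|}\bigl(|2mP|\,\ee^{2mr|\xi|}\bigr)^{\#A}\ee^{(n-1-\#A)\Lambda}
=\exp\bigl(n\Lambda+O(m^2)\bigr).
\]
Since $m^2+m\log n=o(n)$, the upper bound follows.

Finally, $|R_n(h)|$ is nondecreasing in $h$ and homogeneous of degree $k(n-1)$.
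Hence the functions $n^{-1}\log|R_n(h)|$ are equicontinuous, and the convergence
is locally uniform.
\end{proof}

\begin{lem}\label{weight}
Let $W_n(h,z)$ be the integrand in \eqref{Fn} at $x=\bar h$, and let $h$ range
over a compact subset of $(0,\infty)^N$. Then, for large $n$,
\begin{align}
W_n(h,z)&\ge\prod_jh_j^{-n\ve_j},&&z\in R_n(h_1-\tau,\dots,h_N-\tau),\label{Wlow}\\
W_n(h,z)&\le\ee^{o(n)}\prod_jh_j^{-n\ve_j},&&z\in R_n(h),\label{Wup}
\end{align}
where $o(n)$ is uniform in $h$ and $z$.
\end{lem}

\begin{proof}
Put $t_{j,I}=h_j-(\mathcal Sz)_{j,I}$. In the case of \eqref{Wlow} we have
$t_{j,I}\ge\tau$. By \eqref{meanzero} and the inequality of the arithmetic and
geometric means, $\prod_It_{j,I}\le h_j^M$. Now use \eqref{w1} and
$b_jM=n\ve_j$.

Let $z\in R_n(h)$. Choose $r$ so that all the polytopes $P(h)$ under consideration
lie in the ball of radius $r$. By Lemma \ref{points} and $m^3\le n$,
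\[
\sum_i|z_i|^2\le nr^2+Nm(2mr)^2\le c_1n,\qquad c_1=(1+4N)r^2 .
\]
The variance formula for sampling without replacement gives
\[
\frac1M\sum_I(\mathcal Sz)_{j,I}^2
=\frac{n-m}{m(n-1)}\cdot\frac1n\sum_i\la u_j,z_i\ra^2\le\frac{c_1}m .
\]
Let $\delta=m^{-1/4}$. By Chebyshev's inequality, the proportion of sets $I$ with
$(\mathcal Sz)_{j,I}>\delta$ is at most $c_1m^{-1/2}$. For these $I$ we use
\eqref{w2}. For the others, \eqref{w1} gives
$w_j(t_{j,I})\le(h_j-\delta-\tau)^{-b_j}$. Consequently
\[
\sum_I\log w_j(t_{j,I})\le
n\ve_j\bigl(-\log(h_j-\delta-\tau)+O(m^{-1/2}\log n)\bigr).
\]
Summing over $j$ proves \eqref{Wup}.
\end{proof}

\begin{thm}\label{limit}
As $n\to\infty$,
\[
n^{-1}\log F_n(\bar h)\longrightarrow\Psi_\ve(h)
\]
locally uniformly in $h\in(0,\infty)^N$.
\end{thm}

\begin{proof}
Integrate \eqref{Wlow} and \eqref{Wup}. Then apply Lemma \ref{volume} and the
continuity of $\Lambda$.
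\end{proof}

\subsection{Directions of increase of $\Psi_\ve$}

Let $D_\ve$ be the set of $e\in[0,\infty)^N$ such that
\[
\Psi_\ve(h+se)\ge\Psi_\ve(h),\qquad h\in(0,\infty)^N,\quad s\ge0 .
\]
It is a closed convex cone. Let
$\Delta=\{e\in[0,\infty)^N\colon\sum_je_j=1\}$.

\begin{prop}\label{exists}
Assume {\rm(SU)}. If $\ve\in(0,\infty)^N$ and $\sum_j\ve_j<k$, then
$D_\ve\cap\Delta$ is not empty.
\end{prop}

\begin{proof}
By \eqref{excess} and Corollary \ref{direction}, $\gamma_n$ has a direction of
increase $x$ for every large $n$. By Lemma \ref{cone}, $x=\pi(t)$ for some nonzero
$t\in[0,\infty)^J$.

Permutations of $\{1,\dots,n\}$ act orthogonally on $\R^J$ through the index $I$.
They preserve $\mathcal S(H)$, and hence also $E$ and $\gamma_n$. The action on
the sets $I$ is transitive, so the average of $x$ over all permutations is
$\bar e$, where
\[
e_j=\frac1M\sum_Ix_{j,I}=\frac1M\sum_It_{j,I}.
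\]
The second equality follows from \eqref{meanzero}. Thus $e$ is nonnegative and
nonzero. After normalization we obtain $e^{(n)}\in\Delta$ with
$\overline{e^{(n)}}\in D(\gamma_n)\subset D(\gamma_n*\rho_n)$.

Since $F_n$ is continuous, it follows that
\[
F_n\bigl(\bar h+s\,\overline{e^{(n)}}\bigr)\ge F_n(\bar h),\qquad
h\in(0,\infty)^N,\quad s\ge0 .
\]
By Theorem \ref{limit}, every limit point of $e^{(n)}$ belongs to $D_\ve$.
\end{proof}

We next determine the direction for a particular choice of $\ve$. Let
$h^\circ\in(0,\infty)^N$ be such that each $u_j$ is the outer normal of a facet
$G_j$ of $P(h^\circ)$. Put $\xi^\circ=\xi(h^\circ)$ and
\begin{equation}\label{eps0}
\ve_j^\circ=h_j^\circ\,\ee^{-\Lambda(h^\circ)}
\int_{G_j}\ee^{-\la\xi^\circ,y\ra}\,\mathcal H^{k-1}(\dd y)>0 .
\end{equation}
Apply the divergence theorem to $y\,\ee^{-\la\xi^\circ,y\ra}$ and use Lemma
\ref{Lambda} (a). This gives $\sum_j\ve_j^\circ=k$. If $K=P(h^\circ)$ is centered,
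then $\ve_j^\circ=k\Vb_K(\{u_j\})$.

\begin{thm}\label{poly}
Assume {\rm(SU)}. Then, for all $h\in(0,\infty)^N$,
\begin{align}
\Lambda(h+h^\circ)-\Lambda(h)&\ge\sum_j\ve_j^\circ\log(1+h_j^\circ/h_j),\label{P1}\\
\Lambda(h^\circ)-\Lambda(h)&\ge\sum_j\ve_j^\circ\log(h_j^\circ/h_j).\label{P2}
\end{align}
\end{thm}

\begin{proof}
We claim that $h^\circ\in D_{\ve^\circ}$. Suppose not. By the separation theorem
there is $p\in\R^N$ with $\la p,h^\circ\ra>0$ and $\la p,e\ra\le0$ on
$D_{\ve^\circ}$. Subtracting a small multiple of $(1,\dots,1)$ from $p$, we may
assume that
\begin{equation}\label{sep}
\la p,h^\circ\ra>0,\qquad\la p,e\ra<0\quad\text{for }e\in D_{\ve^\circ}\cap\Delta .
\end{equation}
For small $\theta>0$, the numbers
$\ve_j^\theta=\ve_j^\circ-\theta p_jh_j^\circ$ are positive and have sum less than
$k$. By Proposition \ref{exists} there is $e^\theta\in D_{\ve^\theta}\cap\Delta$.
Hence, for $s>0$,
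\begin{align*}
\log\int_{P(h^\circ+se^\theta)}\ee^{-\la\xi^\circ,y\ra}\dd y-\Lambda(h^\circ)
&\ge\Lambda(h^\circ+se^\theta)-\Lambda(h^\circ)\\
&\ge\sum_j\ve_j^\theta\log(1+se_j^\theta/h_j^\circ).
\end{align*}
Up to a set of volume $O(s^2)$, the difference
$P(h^\circ+se^\theta)\setminus P(h^\circ)$ consists of prisms with bases $G_j$ and
heights $se_j^\theta$. Divide by $s$ and let $s\downarrow0$. By \eqref{eps0},
\[
\sum_j\ve_j^\circ e_j^\theta/h_j^\circ\ge\sum_j\ve_j^\theta e_j^\theta/h_j^\circ,
\]
that is, $\la p,e^\theta\ra\ge0$. Let $e$ be a limit point of $e^\theta$ as
$\theta\downarrow0$. Then $e\in D_{\ve^\circ}\cap\Delta$ and $\la p,e\ra\ge0$,
contrary to \eqref{sep}. This proves the claim.

Thus, for all $s>0$,
\[
\Lambda(h+sh^\circ)-\Lambda(h)\ge\sum_j\ve_j^\circ\log(1+sh_j^\circ/h_j).
\]
The case $s=1$ is \eqref{P1}. For \eqref{P2}, subtract $k\log s$ from both sides
and let $s\to\infty$, using Lemma \ref{Lambda} (b) and $\sum_j\ve_j^\circ=k$.
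\end{proof}

\subsection{Inequalities for convex bodies}

We come to the main result.

\begin{thm}\label{main}
Assume {\rm(SU)}. Then, for every $k\ge1$ and all centered convex bodies
$K,Q\subset\R^k$, inequalities \eqref{logBM} and \eqref{Steiner} hold. In
particular,
\begin{equation}\label{logM}
\int\log\frac{h_Q}{h_K}\,\dd\Vb_K\ge\frac1k\log\frac{|Q|}{|K|}
\end{equation}
and
\begin{equation}\label{Gage}
\int\frac{h_K}{h_Q}\,\dd\Vb_Q\ge\int\frac{h_K}{h_Q}\,\dd\Vb_K .
\end{equation}
\end{thm}

\begin{proof}
Let $\mathcal U_r$, $r=2,3,\dots$, be an increasing sequence of finite sets of
unit vectors such that every unit vector is within distance $1/r$ of
$\mathcal U_r$.

We first prove \eqref{logBM}. Let $W$ be the body on its left-hand side. Define
$W_r$ in the same way, but with $u$ restricted to $\mathcal U_r$, so that
$W_r\downarrow W$. Let $u_1,\dots,u_N$ be the facet normals of $W_r$. Then
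$W_r=P(h^\circ)$ with $h_j^\circ=h_K(u_j)^{1-t}h_Q(u_j)^t$. Apply \eqref{P2} with
$h_j=h_K(u_j)$ and with $h_j=h_Q(u_j)$. By Lemma \ref{Lambda} (c),
\begin{align*}
\log|W_r|-\log|K|&\ge\sum_j\ve_j^\circ\log\bigl(h_j^\circ/h_K(u_j)\bigr),\\
\log|W_r|-\log|Q|&\ge\sum_j\ve_j^\circ\log\bigl(h_j^\circ/h_Q(u_j)\bigr).
\end{align*}
Add these with weights $1-t$ and $t$. The right-hand sides cancel, so
$|W_r|\ge|K|^{1-t}|Q|^t$. Now let $r\to\infty$.

Next we prove \eqref{Steiner}. Consider the polytope
\[
\{y\colon\la u,y\ra\le h_K(u)+1/r\text{ for all }u\in\mathcal U_r\}.
\]
Every $u\in\mathcal U_r$ is one of its facet normals. Indeed, if $y\in K$ and
$\la u,y\ra=h_K(u)$, then $y+u/r$ satisfies the inequality for $u$ with equality
and all the others strictly. Let $K_r$ be the centered translate of this polytope.
Then $K_r\to K$ in the Hausdorff metric.

Take $\{u_j\}=\mathcal U_r$, $h_j^\circ=h_{K_r}(u_j)$ and $h_j=h_Q(u_j)$. By
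\eqref{P1} and Lemma \ref{Lambda} (c),
\[
|P(h+h^\circ)|\ge|Q|\exp\Bigl(k\int\log\Bigl(1+\frac{h_{K_r}}{h_Q}\Bigr)
\dd\Vb_{K_r}\Bigr).
\]
Here $P(h+h^\circ)$ is the polytope circumscribed about $K_r+Q$ with normals
$\mathcal U_r$, and it converges to $K+Q$. Also $h_{K_r}\to h_K$ uniformly. Since
surface area measures are weakly continuous in the Hausdorff metric
\cite[Section 4.2]{Sc14}, $\Vb_{K_r}\to\Vb_K$ weakly. This proves \eqref{Steiner}.

Finally, replace $K$ by $sK$ in \eqref{Steiner}, which leaves $\Vb_K$ unchanged.
Dividing by $s^k$ and letting $s\to\infty$ gives \eqref{logM}. Differentiating at
$s=0$ gives \eqref{Gage}, because
\begin{equation}\label{deriv}
\frac{\dd}{\dd s}\Big|_{s=0+}\log|Q+sK|=\frac1{|Q|}\int h_K\,\dd S_Q
=k\int\frac{h_K}{h_Q}\,\dd\Vb_Q .\qedhere
\end{equation}
\end{proof}

\begin{rem}
(a) The argument also yields a test for non-unimodality. Suppose that
\eqref{Steiner} fails for one centered pair. Then one of the measures $\gamma_n$
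of Section \ref{constr} has no direction of increase. By Theorem \ref{small} and
\eqref{excess}, the corresponding stable distributions $\mu_\alpha$ fail to be
star unimodal for all sufficiently small $\alpha$.

(b) The dimension $d$ of $\gamma_n$ tends to infinity with $n$, and the index
$\alpha$ tends to $0$. Hence Theorem \ref{main} says nothing about the unimodality
problem in a fixed dimension or for a fixed index.
\end{rem}

\section{Examples}

The following examples check \eqref{Steiner} without assuming (SU). We write
$\mathbb B$ for the Euclidean unit ball of $\R^k$ and $\sigma$ for the uniform
distribution on the unit sphere.

\begin{ex}
Inequality \eqref{Steiner} holds for $K=\mathbb B$ and every centered $Q$.
\end{ex}

To see this, let $r=(|Q|/|\mathbb B|)^{1/k}$, and let $Q^*$ be the polar body of
$Q$. The Blaschke--Santal\'o inequality for centered bodies \cite{Sc14} states
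that $|Q||Q^*|\le|\mathbb B|^2$. Hence
\[
\int h_Q^{-1}\dd\sigma\le\Bigl(\int h_Q^{-k}\dd\sigma\Bigr)^{1/k}
=\bigl(|Q^*|/|\mathbb B|\bigr)^{1/k}\le1/r .
\]
By Jensen's inequality, the right-hand side of \eqref{Steiner} is at most
$|Q|(1+1/r)^k$. By the Brunn--Minkowski inequality, this is at most
$|Q+\mathbb B|$.

\begin{ex}
Inequality \eqref{Steiner} holds for $K=[-1,1]^k$ and every symmetric $Q$, with
equality when $Q$ is a coordinate box.
\end{ex}

Let $e_1,\dots,e_k$ be the coordinate vectors. The assertion is that
\[
|K+Q|\ge|Q|\prod_i\bigl(1+1/h_Q(e_i)\bigr).
\]
For a symmetric convex body $A$ with projection $A_i$ on $e_i^\perp$, we have
$|A|\le2h_A(e_i)|A_i|$. Therefore
\[
|A+[-e_i,e_i]|=|A|+2|A_i|\ge|A|\bigl(1+1/h_A(e_i)\bigr).
\]
Add the $k$ segments to $Q$ one after another. Adding the $l$-th segment does not
change the support function at $e_i$ for $i\ne l$, so the assertion follows.

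\begin{ex}
Inequality \eqref{Steiner} holds for all symmetric $K,Q\subset\R^2$.
\end{ex}

Let $V$ be the mixed area of $K$ and $Q$. Bonnesen's inequality, in the form used
in \cite{BLYZ12}, states that $|K|-2tV+t^2|Q|\le0$ for every value $t$ of
$h_K/h_Q$. Divide by $t$ and integrate with respect to $\Vb_K$. Since
$|K|\int(h_Q/h_K)\dd\Vb_K=V$, we obtain $|Q|\int(h_K/h_Q)\dd\Vb_K\le V$, which is
\eqref{Gage}. Now apply \eqref{Gage} and \eqref{deriv} to the pairs $K$ and
$Q+sK$, and integrate over $0\le s\le1$.

\begin{rem}
For $Q=\mathbb B$, inequality \eqref{Gage} reads
\[
\int h_K^2\,\dd S_K\le k|K|\int h_K\,\dd\sigma .
\]
For symmetric planar $K$, this is the inequality which Gage \cite{Ga83} used in
the study of curve shortening.
\end{rem}

\begin{rem}
Inequality \eqref{P1} is not a formal consequence of the concavity expressed by
the classical and logarithmic Brunn--Minkowski inequalities. Consider
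\[
\Phi(h)=\min\{\log(h_1h_2),\,2\log h_3\},\qquad h\in(0,\infty)^3 .
\]
This function is nondecreasing and concave in $(\log h_j)_j$, and $\ee^{\Phi/2}$
is concave and homogeneous of degree $1$. It satisfies \eqref{P2} with
$h^\circ=(1,1,1)$ and $\ve^\circ=(1,1,0)$. But for $h=(x,1/x,1)$ with $x\ne1$,
\[
\Phi(h+h^\circ)-\Phi(h)=\log4<\log(2+x+1/x)
=\sum_j\ve_j^\circ\log(1+h_j^\circ/h_j).
\]
\end{rem}

\end{document}
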